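\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cm}{\mathcal{C}}
\newcommand{\Pts}{\mathcal{S}}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\title{Integrality of Singular Moduli Relative to a Non-CM Point:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be an algebraic number that is not a singular modulus. Schmid
\cite{Schmid} bounded explicitly the discriminant of a singular modulus $J$
for which $J-\alpha$ is an algebraic unit. We give a short proof of this theorem,
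with a smaller bound. It uses no counting estimate for CM points in a disc, no
Faltings heights, and no quoted estimate for linear forms in elliptic logarithms.
\end{abstract}

\section{Introduction}

Let $j$ be the modular invariant on the upper half-plane $\HH$. Its values at
imaginary quadratic points are the singular moduli, that is, the $j$-invariants
of elliptic curves with complex multiplication. The discriminant of a singular
modulus is that of the endomorphism ring of the curve.

Answering a question of Masser, Habegger \cite{Hab} showed that for a fixed
algebraic $\alpha$ the difference $J-\alpha$ is a unit for only finitely many
singular moduli $J$. His argument is ineffective. Bilu, Habegger and K\"uhne
\cite{BHK} then showed that there is no such $J$ when $\alpha=0$, and Li \cite{Li}
extended this to every singular modulus $\alpha$. For all other $\alpha$, Schmid
\cite{Schmid} bounded the discriminant of $J$ explicitly. See also the recent work
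of Wang \cite[Section 3]{Wang}, who estimates the norm of $J-\alpha$ for rational
$\alpha$ and growing conductor by means of a height bound from \cite{BHK}.

We prove Schmid's theorem in the following form. Here $h$ is the absolute
logarithmic Weil height.

\begin{theorem}\label{thm:main}
Let $\alpha$ be an algebraic number of degree $d$ which is the $j$-invariant of an
elliptic curve without complex multiplication, and put $M=d\max\{1,h(\alpha)\}$.
If $J$ is a singular modulus of discriminant $\Delta$ and $J-\alpha$ is an
algebraic unit, then
\[
  |\Delta|<\exp\left(10^{18}M\right).
\]
In particular, there are only finitely many such $J$.
\end{theorem}

The bound in \cite{Schmid} is $e^{15C}$, where
$C\ge 2^{51}3^{43}5^{18}d^7\max\{1,h(\alpha)\}^2$. Since $15C>10^{49}M$,
Theorem~\ref{thm:main} contains that result together with its constant.

We outline the argument. As in \cite{Hab,BHK,Schmid}, we compare an upper and a
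lower bound for a height. Schmid's upper bound rests on a count of the CM points in
a small disc and on David's theorem on elliptic logarithms \cite{David}. His lower
bound rests on the work of Colmez \cite{Colmez} and Nakkajima--Taguchi \cite{NT}.

We replace the count by the observation that \emph{at most one} singular modulus of
discriminant $\Delta$ lies within $c(\alpha)|\Delta|^{-1/2}$ of $\alpha$. For this
single exception a very weak approximation measure suffices, and we obtain one by
estimating a Wronskian. If $J-\alpha$ is a unit and $|\Delta|$ is large, the outcome is
\[
  0.99\,h(J)\le \tfrac12\log|\Delta|+16M .
\]
So any lower bound for $h(J)$ with a coefficient a little above $1/2$ finishes the
proof. By factoring the leading coefficients of the reduced quadratic forms we get
\[
  h(J)\ge 0.54\log|\Delta|-4\cdot10^{15}.
\]

Several ingredients have earlier sources. The spacing of quadratic points of equal
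discriminant used in Lemma~\ref{lem:one} is noted by Bilu, Faye and Zhu
\cite[Section 5]{BFZ}. Proposition~\ref{prop:approx} is a quantitative form of a
theorem of Schneider \cite{Schneider} and uses his pair of functions. Measures with
better exponents are in \cite{Masser,FP,David}. Working with a determinant in
place of Siegel's lemma is an idea of Laurent \cite{Laurent}; we leave the base
point of the determinant variable, which makes a zero estimate unnecessary.
Proposition~\ref{prop:lower} is a weak form of \cite[Propositions 4.1 and 4.3]{BHK}.
Its proof adapts the Chebyshev-type argument for sums of multiplicative functions
in \cite[Chapter 0]{HT}.

Beyond textbook facts on heights, elliptic functions and complex multiplication, we
quote only Hanson's elementary inequality $\operatorname{lcm}(1,\dots,n)<3^n$
\cite[Theorem 1]{Hanson}, in the form
\begin{equation}\label{eq:cheb}
  \sum_{p\le t}\log p\le 1.1\,t\qquad(t\ge1).
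\end{equation}
Recall that the height of an algebraic integer $\beta$ is the mean of
$\log^+|\sigma\beta|=\log\max\{1,|\sigma\beta|\}$ over the complex embeddings
$\sigma$ of any number field containing $\beta$. For algebraic $\beta,\beta'$ we have
$h(\beta+\beta')\le h(\beta)+h(\beta')+\log2$. If $\beta\ne0$, then
$h(\beta^{-1})=h(\beta)$ and $\bigl|\log|\beta|\bigr|\le[\Q(\beta):\Q]\,h(\beta)$.

\section{Bounding the distance to CM points}\label{sec:dist}

A \emph{CM point of discriminant $\Delta$} is a root
$\tau=(-b+\sqrt\Delta)/2a\in\HH$ of a polynomial $aX^2+bX+c\in\Z[X]$ with $a>0$,
$\gcd(a,b,c)=1$ and $b^2-4ac=\Delta$. We call $(a,b,c)$ the form of $\tau$.
These are exactly the points at which $j$ is a singular modulus of discriminant
$\Delta$. Let $\Pts(\Delta)$ be the set of those in the standard fundamental domain
$\F$, and let $\cm(\Delta)$ be their number. The values $j(\tau)$ with
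$\tau\in\Pts(\Delta)$ are algebraic integers and form one Galois orbit over $\Q$;
see \cite[Theorem 11.1 and Proposition 13.2]{Cox}.

As in \cite[Lemma 1]{BMZ}, we note that $j(\tau)-e^{-2\pi i\tau}$ is a power series
in $e^{2\pi i\tau}$ with positive coefficients. For $\Im\tau\ge1/\sqrt2$ its modulus
is therefore at most $j(i/\sqrt2)=8000<e^9-1$. Hence
\begin{equation}\label{eq:growth}
  2\pi\Im\tau\le\log^+|j(\tau)|+9\qquad(\tau\in\F).
\end{equation}

From now on $\alpha=j(\xi)$, with $\xi\in\F$, is an algebraic \emph{integer} that is
not a singular modulus, and $d,M$ are as in Theorem~\ref{thm:main}. In particular
$\alpha\ne0,1728$. From $h(\alpha-1728)\le h(\alpha)+9$ and \eqref{eq:growth} we
obtain, for every conjugate $\alpha'$ of $\alpha$,
\begin{equation}\label{eq:sizes}
  e^{-10M}\le|\alpha'|,\ |\alpha'-1728|\le e^{10M},\qquad
  2\pi\Im\xi\le10M,\qquad 1\le|\xi|\le2M .
\end{equation}
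The first lemma passes from values of $j$ to points of $\HH$.

\begin{lem}\label{lem:lift}
If $|z-\alpha|\le e^{-12M}$, then $z=j(\tau)$ for some $\tau\in\HH$ with
$|\tau-\xi|\le e^{12M}|z-\alpha|$.
\end{lem}

\begin{proof}
The map $j$ is an unramified covering over $\C\setminus\{0,1728\}$. By
\eqref{eq:sizes} it has a holomorphic section $g$ on the open disc of radius
$e^{-10M}$ about $\alpha$, with $g(\alpha)=\xi$. Put $\tau=g(z)$ and
$\delta=e^{10M}|z-\alpha|\le1/2$. The function $(g-\xi)/(g-\bar\xi)$ vanishes at
$\alpha$ and has modulus less than $1$, so the Schwarz lemma gives
\[
  |\tau-\xi|\le\delta|\tau-\bar\xi|\le\tfrac12|\tau-\xi|+2\delta\Im\xi .
\]
Thus $|\tau-\xi|\le4\delta\Im\xi\le7M\delta\le e^{2M}\delta$.
\end{proof}

\begin{lem}\label{lem:one}
At most one singular modulus $J$ of discriminant $\Delta$ satisfies
\[
  |J-\alpha|<\varepsilon:=\tfrac14e^{-12M}|\Delta|^{-1/2}.
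\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lift}, two of them would give distinct CM points $\tau,\tau'$ of
discriminant $\Delta$ at distance less than $\frac14|\Delta|^{-1/2}$ from $\xi$.
Their imaginary parts exceed $1/2$, so the leading coefficients $a,a'$ of their
forms are at most $|\Delta|^{1/2}$. If $a\ne a'$, the imaginary parts differ by at
least $|\Delta|^{1/2}/(2aa')$. If $a=a'$, the real parts differ by at least $1/(2a)$.
Either way $|\tau-\tau'|\ge\frac12|\Delta|^{-1/2}$, a contradiction.
\end{proof}

We must also show that the possible exception is not extremely close to $\alpha$.
The reason will be that periodic entire functions have a very small Wronskian.

\begin{lem}\label{lem:wronski}
Let $N\ge200$ and $1\le K\le N$. Let $f_1,\dots,f_N$ be entire functions with
$|f_k(z)|\le e^{K(1+|z|^2)}$, and put
$w=\det\bigl(f_k^{(t)}(0)\bigr)_{1\le k\le N,\,0\le t<N}$. Then $|w|\le N^{3N^2}$.
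If every $f_k$ has period $1$, then
\[
  |w|\le N^{3N^2}e^{-N^3/(2K)}.
\]
\end{lem}

\begin{proof}
Cauchy's inequality gives $|w|\le N!\,(N!\,e^{2K})^N\le N^{3N^2}$.

In the periodic case write $f_k(z)=\sum_{n\in\Z}c_{k,n}e^{2\pi inz}$. Computing
$c_{k,n}$ on the horizontal segment of length $1$ centred at $-\pi in/K$ gives
$|c_{k,n}|\le e^{2K-\pi^2n^2/K}$. By multilinearity,
\[
  w=\sum_{n_1,\dots,n_N}c_{1,n_1}\cdots c_{N,n_N}\det\bigl((2\pi in_k)^t\bigr).
\]
Only tuples of distinct integers contribute, and they satisfy
\[
  \sum_k n_k^2\ge\frac1N\sum_{k<l}(n_k-n_l)^2\ge\frac{N^3-N}{12}\ge\frac{N^3}{14}.
\]
For $t<N$ we have $|2\pi n|^t\le(2\pi K)^t\,t!\,e^{|n|/K}\le(2\pi N^2)^Ne^{n^2/K}$.
Since $\pi^2-1>7+1$, it follows that
\[
  |w|\le N!\,(2\pi N^2)^{N^2}e^{2KN}\,e^{-7N^3/(14K)}
  \Bigl(\sum_{n\in\Z}e^{-n^2/K}\Bigr)^N .
\]
The last sum is at most $1+\sqrt{\pi K}\le3N$, and $N!\,(3N)^N\le e^{N^2}$.
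The claim follows because $2\pi e^3<N$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $\tau$ be a CM point of discriminant $\Delta$, and let $\ell$ be an integer with
$\ell\ge\max\{1000M,\log|\Delta|\}$. Then $|\tau-\xi|>\exp(-\ell^{18})$.
\end{prop}

\begin{proof}
Put $L=\ell^4$ and $N=L^2$, and suppose to the contrary that
$|\tau-\xi|\le e^{-\ell^2N^2}$. Let $\wp$ be the Weierstrass function of
$\Lambda=\Z+\xi\Z$ and let $q=e^{2\pi i\xi}$, so that $e^{-10M}\le|q|\le e^{-5}$.
For $T\in\C$ consider the $N\times N$ determinant
\[
  W_T(u,v)=\det\bigl((\partial_u+T\partial_v)^t\,\wp(u)^r\wp(v)^s\bigr),
\]
with rows indexed by $0\le t<N$ and columns by the pairs $0\le r,s<L$.
We show that $W_\tau$ is nonzero, that it is small once its poles are cleared, and
that its leading coefficient cannot be so small.

\medskip
\emph{Step 1: $W_\tau$ is not identically zero.}
The function $W_\tau(z,\tau z)$ is the Wronskian of the meromorphic functions
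$\wp(z)^r\wp(\tau z)^s$. If it vanishes identically, then $P(\wp(z),\wp(\tau z))=0$
for some polynomial $P\ne0$. For $z_0$ outside a countable set, $\wp$ then maps
$\tau z_0+\tau\Lambda$ into the set of roots of the nonzero polynomial
$P(\wp(z_0),Y)$. So $\tau\Lambda$ has finite image in $\C/\Lambda$, and
$n\tau\Lambda\subseteq\Lambda$ for some integer $n\ge1$. This is impossible, as
$\C/\Lambda$ has no complex multiplication.

\medskip
\emph{Step 2: the upper bound.}
We clear the poles with Jacobi's odd theta function, normalized in two ways:
\[
  \theta_1(u)=\sum_{n\in\Z}(-1)^nq^{n(n+1)/2}e^{(2n+1)\pi iu},\qquad
  \theta_2(u)=e^{\pi iu^2/\xi}\,\theta_1(u).
\]
The series shows that $\theta_1(u+1)=-\theta_1(u)$, that
$\theta_2(u+\xi)=-\theta_2(u)$, and that
$\theta_1'(0)=\theta_2'(0)=2\pi i(1-3q+5q^3-\cdots)$ has modulus at least $1$.
Classically $-(\log\theta_k)''=\wp+\mu_k$ with a constant $\mu_k$. Thus
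$\varphi_k:=\theta_k^2\,(\wp+\mu_k)=(\theta_k')^2-\theta_k\theta_k''$ is entire.

With $\nu=n+\frac12$ we have $2\pi|\nu u|\le\nu^2+\pi^2|u|^2$, so the $n$-th term of
$\theta_1$ has modulus at most $\exp(\frac58-\frac32\nu^2+\pi^2|u|^2)$. Summing and
using $|\xi|\ge1$, we get $|\theta_k(u)|\le3e^{14|u|^2}$ for $k=1,2$. Cauchy's
inequality on a circle of radius $1$ now gives
\begin{equation}\label{eq:theta}
  |\theta_k(u)|^2,\ |\varphi_k(u)|\le27e^{28(1+|u|)^2}\le e^{32(1+|u|)^2}.
\end{equation}
Put $F_{rs}(u,v)=\varphi_1(u)^r\theta_1(u)^{2(L-r)}\varphi_2(v)^s\theta_2(v)^{2(L-s)}$
and $G_T=\det\bigl((\partial_u+T\partial_v)^tF_{rs}\bigr)$. This is an entire
function of $(T,u,v)$. Replacing $\wp$ by $\wp+\mu_k$ is a unipotent change of
columns, and a common factor of $N$ functions comes out of their Wronskian to the
$N$-th power. Therefore
\begin{equation}\label{eq:GW}
  G_T(u,v)=\bigl(\theta_1(u)\theta_2(v)\bigr)^{2LN}\,W_T(u,v).
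\end{equation}

Let $|u|,|v|\le1$ and $|T-\xi|\le1$, so that $|T|\le3M$. Then $G_T(u,v)$ is the
Wronskian at $z=0$ of the functions $F_{rs}(u+z,v+Tz)$. By \eqref{eq:theta} they are
bounded by
\[
  \exp\bigl(64L\cdot9M^2(1+|z|)^2\bigr)\le\exp\bigl(\ell^6(1+|z|^2)\bigr),
\]
and for $T=\xi$ they have period $1$. Lemma~\ref{lem:wronski} with $K=\ell^6$ yields
$|G_T|\le N^{3N^2}$ and $|G_\xi|\le N^{3N^2}e^{-\ell^2N^2/2}$. By the Schwarz lemma
in the variable $T$ we have $|G_\tau-G_\xi|\le2N^{3N^2}|\tau-\xi|$. Hence
\begin{equation}\label{eq:small}
  |G_\tau(u,v)|\le3N^{3N^2}e^{-\ell^2N^2/2}\le e^{-\ell^2N^2/3}\qquad(|u|,|v|\le1).
\end{equation}

\medskip
\emph{Step 3: the lower bound.}
Let $g_2,g_3$ be the invariants of $\Lambda$, and choose $\omega$ with
\[
  \omega^{12}=\frac{g_2^3-27g_3^2}{1728^2}
  =\Bigl(\frac{\pi^2}3\Bigr)^6q\prod_{n\ge1}(1-q^n)^{24}.
\]
The bounds on $q$ give $e^{-M}\le|\omega|\le e^M$. The numbers $A=g_2/(12\omega^4)$
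and $B=g_3/(8\omega^6)$ satisfy $A^3=\alpha$ and $B^2=\alpha-1728$. So they are
algebraic integers, and by \eqref{eq:sizes} their conjugates have modulus at most
$e^{5M}$. The functions $x=\wp/\omega^2$ and $y=\wp'/(2\omega^3)$ satisfy
\begin{equation}\label{eq:ode}
  x'=2\omega y,\qquad y'=3\omega(x^2-A),\qquad y^2=x^3-3Ax-2B .
\end{equation}
Let $(a,b,c)$ be the form of $\tau$. Then $a\tau$ is an algebraic integer. As
$\Im\tau>1/2$, we have $a\le|\Delta|^{1/2}$, so $a$ and $|a\tau|=|a\bar\tau|$ are at
most $e^\ell$. Put $D=(a/\omega)(\partial_u+\tau\partial_v)$ and
\begin{equation}\label{eq:VW}
  V=\det\bigl(D^t\,x(u)^rx(v)^s\bigr)=a^{N(N-1)/2}\,\omega^{-\kappa}\,W_\tau ,
\end{equation}
where $\kappa=N(N-1)/2+2N(L-1)\le N^2$.

By the first two equations of \eqref{eq:ode}, $D$ acts on polynomials in
$x(u),y(u),x(v),y(v)$ with coefficients in $\Z[A,B,a\tau]$. Define the \emph{size} of
such a polynomial as the sum, over its coefficients, of the largest modulus of a
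conjugate. Size is subadditive and submultiplicative. On polynomials of degree at most
$2N$, the operator $D$ raises the degree by at most $1$ and multiplies the size by at
most $2N\cdot6e^{\ell+5M}\le e^{2\ell}$. So the entries of the determinant have degree
at most $2N$ and size at most $e^{2\ell N}$, and $V$ has degree at most $2N^2$ and size
at most $N!\,e^{2\ell N^2}$.

Each monomial of $V$ contains at most $N^2$ factors $y(u)^2$ or $y(v)^2$. Replace them
by the cubic in \eqref{eq:ode}, whose size is at most $e^{7M}$. This gives an expression
\[
  V=\sum_{m+n\le9N^2}\gamma_{mn}\,\psi_m(u)\,\psi_n(v)
\]
of size at most $e^{3\ell N^2}$. Here $\psi_m$, for $m=0,2,3,\dots$, is the unique
monomial $x^r$ or $x^ry$ with a pole of order $m$ at $0$. Its Laurent series begins with
$\pm(\omega u)^{-m}$.

By Step 1 some $\gamma_{mn}$ is nonzero. Take the lexicographically largest such
$(m,n)$. The algebraic integer $\gamma_{mn}$ has degree at most $12d\le12M$ and norm of
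modulus at least $1$, so $|\gamma_{mn}|\ge e^{-36M\ell N^2}$. By \eqref{eq:GW} and
\eqref{eq:VW}, the coefficient of $u^{2LN-m}v^{2LN-n}$ in $G_\tau$ is
\[
  \pm\gamma_{mn}\,a^{-N(N-1)/2}\,\omega^{\kappa-m-n}\,\theta_1'(0)^{4LN}.
\]
Its modulus is at least $e^{-(36M\ell+\ell+9M)N^2}\ge e^{-38M\ell N^2}$. By
\eqref{eq:small} and Cauchy's inequality it is at most $e^{-\ell^2N^2/3}$. Thus
$\ell\le114M$, a contradiction.
\end{proof}

\section{Height bounds}

We begin with the lower bound, which does not involve $\alpha$. For a prime $p$ put
$\rho(p^2)=p$, and put $\rho(p^k)=2p^{\lfloor k/2\rfloor}$ for all other $k\ge1$.

\begin{lem}\label{lem:roots}
A quadratic polynomial in $\Z[X]$ with leading coefficient prime to $p$ has at most
$\rho(p^k)$ roots modulo $p^k$. Moreover, for $t\ge1$,
\[
  \log(\sqrt3\,t)+\sum_{p^k\le t}\rho(p^k)\log p^k\le5t+3\cdot10^{15}.
\]
\end{lem}

\begin{proof}
If there is a root, the polynomial is a unit times $(X-n_0)(X-n_1)$ modulo $p^k$.
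Every root is then congruent to $n_0$ or $n_1$ modulo $p^{\lceil k/2\rceil}$, which
leaves at most $2p^{\lfloor k/2\rfloor}$ roots. For $k=2$ there are $p$ roots if
$n_0\equiv n_1\pmod p$, and $2\le p$ roots otherwise.

By \eqref{eq:cheb}, the terms with $k=1$ contribute at most $2.2t$ to the sum, and
those with $k=2$ at most $2\sqrt t\cdot1.1\sqrt t=2.2t$. Each $k\ge3$ contributes at
most $t^{1/k}\cdot2t^{\lfloor k/2\rfloor/k}\log t\le2t^{3/4}\log t$, and only
$k\le\frac32\log t$ occur. So the left-hand side is at most $4.4t+g(t)$, where
$g(t)=3t^{3/4}(\log t)^2+\log(\sqrt3\,t)$. The function $g$ is increasing, and
$g(t)\le t/2$ for $t\ge e^{36}$. Hence $g(t)\le t/2+e^{36}/2\le t/2+3\cdot10^{15}$ for
all $t\ge1$.
\end{proof}

\begin{prop}\label{prop:lower}
Every singular modulus $J$ of discriminant $\Delta$ satisfies
\[
  \cm(\Delta)\,h(J)\ge\pi|\Delta|^{1/2}-9
  \qquad\text{and}\qquad
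  h(J)\ge0.54\log|\Delta|-4\cdot10^{15}.
\]
\end{prop}

\begin{proof}
We have $\cm(\Delta)h(J)=\sum_{\tau\in\Pts(\Delta)}\log^+|j(\tau)|$. The first
inequality follows by applying \eqref{eq:growth} to the point whose form has $a=1$.

For $\tau\in\Pts(\Delta)$ with form $(a,b,c)$ put $t(\tau)=2\Im\tau/\sqrt3\ge1$.
Then $|\Delta|^{1/2}=\sqrt3\,t(\tau)\,a$, so
\begin{equation}\label{eq:factor}
  \tfrac12\log|\Delta|=\log\bigl(\sqrt3\,t(\tau)\bigr)+\sum_{p^k\,\|\,a}\log p^k .
\end{equation}
Let $p^k$ divide $a$ exactly. The triple $(a/p^k,b,cp^k)$ is primitive because
$p\nmid a/p^k$, and it is the form of $p^k\tau$. Since $\Im(p^k\tau)>1$, there is a
unique $n\in\Z$ with $\tau'=p^k\tau-n\in\Pts(\Delta)$. We charge the term $\log p^k$
of \eqref{eq:factor} to $\tau'$. Note that $p^k\le p^kt(\tau)=t(\tau')$.

Now fix $\tau'$, with form $(a',b',c')$, and fix $p^k$. If $\tau$ and $n$ are as above,
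then $a'=a/p^k$ is prime to $p$, and
\[
  a'n^2-b'n+c'=cp^k\equiv0\pmod{p^k}.
\]
The class of $n$ modulo $p^k$ determines $\tau=(\tau'+n)/p^k$ modulo $\Z$, and so
determines $\tau\in\F$. By Lemma~\ref{lem:roots}, the term $\log p^k$ is charged to
$\tau'$ at most $\rho(p^k)$ times. Summing \eqref{eq:factor} over $\Pts(\Delta)$ and
using the second part of that lemma, we find
\[
  \tfrac12\,\cm(\Delta)\log|\Delta|
  \le\sum_{\tau'\in\Pts(\Delta)}\bigl(5t(\tau')+3\cdot10^{15}\bigr).
\]
So the mean of $t$ on $\Pts(\Delta)$ is at least $\frac1{10}\log|\Delta|-6\cdot10^{14}$.
Finally, \eqref{eq:growth} and $\pi\sqrt3>5.4$ give
$\log^+|j(\tau)|\ge5.4\,t(\tau)-9$. Taking the mean proves the second inequality.
\end{proof}

The upper bound comes from the results of Section~\ref{sec:dist}.

\begin{prop}\label{prop:upper}
Let $J$ be a singular modulus of discriminant $\Delta$ with $\log|\Delta|\ge1000M$.
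If $J-\alpha$ is a unit, then
\[
  h(J-\alpha)\le\tfrac12\log|\Delta|+14M+\tfrac1{100}h(J).
\]
\end{prop}

\begin{proof}
Put $n=[\Q(J,\alpha):\Q]\ge\cm(\Delta)$ and $\ell=\lceil\log|\Delta|\rceil$. Since
$(J-\alpha)^{-1}$ is an algebraic integer,
\[
  h(J-\alpha)=\frac1n\sum_{\sigma}\log^+\frac1{|\sigma J-\sigma\alpha|},
\]
the sum being over the complex embeddings of $\Q(J,\alpha)$. Let $\varepsilon$ be as in
Lemma~\ref{lem:one}. Each term with $|\sigma J-\sigma\alpha|\ge\varepsilon$ is at most
$\log(1/\varepsilon)\le\frac12\log|\Delta|+14M$.

Section~\ref{sec:dist} applies to every conjugate of $\alpha$, with the same $M$. An
embedding is determined by the pair $(\sigma J,\sigma\alpha)$, so by
Lemma~\ref{lem:one} there are at most $d$ other terms. By Lemma~\ref{lem:lift} and
Proposition~\ref{prop:approx}, each of them is at most $\ell^{18}+12M$. As
$\ell\ge1000M$, their sum is at most
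\[
  d\,(\ell^{18}+12M)\le\ell^{19}\le\frac{|\Delta|^{1/2}}{100}\le\frac{n\,h(J)}{100},
\]
where the last step uses the first inequality of Proposition~\ref{prop:lower}.
\end{proof}

\section{Proof of the main theorem}

Let $J-\alpha$ be a unit. Then $\alpha=J-(J-\alpha)$ is an algebraic integer, so the
preceding sections apply. We may assume that $\log|\Delta|\ge1000M$.
Proposition~\ref{prop:upper} and $h(J)\le h(J-\alpha)+2M$ give
\begin{equation}\label{eq:final}
  0.99\,h(J)\le\tfrac12\log|\Delta|+16M .
\end{equation}
By Proposition~\ref{prop:lower}, the left-hand side is at least
$0.53\log|\Delta|-4\cdot10^{15}$. Therefore
\[
  0.03\log|\Delta|\le4\cdot10^{15}+16M,
\]
and so $\log|\Delta|<10^{18}M$. Each discriminant belongs to only finitely many
singular moduli, and Theorem~\ref{thm:main} follows.\qed

\medskip
The large absolute constant comes only from Lemma~\ref{lem:roots}. Inserting the deeper
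estimate $h(J)\ge\frac3{\sqrt5}\log|\Delta|-9.79$ of \cite[Proposition 4.3]{BHK} into
\eqref{eq:final} improves the conclusion to $|\Delta|<e^{1000M}$.

\end{document}
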